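\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\partial}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\co}[1]{\| #1 \|_{C^0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{Regularity in time for the incompressible Euler equations\\ by averages of velocity increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Isett's theorems on the regularity along the flow of weak solutions to the incompressible Euler equations of class $L^\infty_tC^\alpha_x$. Every particle trajectory is of class $C^{1/(1-\alpha)}$ when $1/(1-\alpha)$ is not an integer, and the $r$th advective derivative of the velocity is H\"older continuous with exponent $\alpha-r(1-\alpha)$ whenever this number is positive. We also obtain the corresponding theorem for the pressure, now including the endpoint exponent when $\alpha>1/2$.

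The proof rests on two exact identities. The advective derivative of a Littlewood--Paley piece of the velocity is an average of products of velocity increments, and the advective derivative of an average of products of increments is a sum of such averages. The estimates then follow by counting powers of the length scale.
\end{abstract}

\section{Introduction}

We study weak solutions of the incompressible Euler equations
\begin{equation}\label{eq:E}\tag{E}
\pr_t v^m+\pr_j(v^jv^m)+\pr_m p=0,\qquad \pr_jv^j=0
\end{equation}
on $I\times\T^n$, where $I$ is an open interval, $\T^n=\R^n/\Gamma$ is a flat torus and $n\ge2$. Repeated indices are summed. The pressure is taken with mean zero, so that $p=(-\Delta)^{-1}\pr_i\pr_j(v^iv^j)$. The only hypothesis is that $v\in L^\infty_tC^\alpha_x$ for some $0<\alpha<1$. Such a solution agrees almost everywhere with a continuous one (see Section~\ref{sec:prelim}), and we always work with the latter. A \emph{particle trajectory} is a $C^1$ curve $X$, defined on a subinterval of $I$, with $X'(t)=v(t,X(t))$. By Peano's theorem there is a trajectory defined on all of $I$ through each point, but there may be many.

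Our goal is a short proof of the following theorem of Isett \cite{Ise23,Ise25}, and of the results on advective derivatives that accompany it.

\begin{thm}\label{thm:main}
Let $v\in L^\infty_tC^\alpha_x$ be a weak solution of \eqref{eq:E}, where $0<\alpha<1$ and $1/(1-\alpha)\notin\Z$. Then all particle trajectories of $v$ belong to $C_t^{1/(1-\alpha)}$.
\end{thm}

\subsection{Background and Motivation}

The trajectories of a classical Euler flow are far more regular in time than its velocity field. Chemin \cite{Che92} proved that they are smooth when $v$ is $C^{1,\alpha}$ in space, and they are in fact analytic \cite{Ser95,Gam94,FZ14,CVW15}. These arguments use well-posedness or a flow map, and neither is available under our hypothesis. The rough case is the one suggested by turbulence. For $\alpha=1/3$, Theorem~\ref{thm:main} says that the velocity of a particle is $1/2$-H\"older in time, which is the scaling predicted by Landau and Lifshitz \cite[\S33]{LL87}.

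Isett's proof occupies two papers. In \cite{Ise23} he estimates powers of the coarse scale derivative $\pr_t+P_{\le k}v\cdot\nabla$ applied to Littlewood--Paley pieces of the velocity, to the pressure and to the Reynolds stress. He deduces the regularity of the advective derivatives of $v$ and $p$, and the existence of one regular trajectory through each point. The passage to all trajectories, with the fractional exponent, is made in \cite{Ise25}.

Simpler arguments are known at the lowest orders. Colombo and De Rosa \cite{CDR20} obtained the H\"older regularity in time of $v$, $p$ and the energy by mollification; see \cite{CDF20} for Besov spaces. Drivas \cite[\S7]{Dri26} gives a short proof of the H\"older continuity of the particle velocity, which covers Theorem~\ref{thm:main} for $\alpha<1/2$. Chang \cite{Cha26} has extended Theorem~\ref{thm:main} to the Navier--Stokes equations for all $\alpha$, uniformly in the viscosity after an initial layer, by following Isett's induction on commutators. To our knowledge, all previous proofs for general $\alpha$ go through that induction.

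\subsection{Statement of Results}

In the theorems below, $v\in L^\infty_tC^\alpha_x$ is a weak solution of \eqref{eq:E} with $0<\alpha<1$. The advective derivative of a continuous function or tensor field $f$ is the distribution
\begin{equation}\label{eq:weakD}
Df=\pr_tf+\pr_j(v^jf).
\end{equation}
If $Df$ is continuous we may form $D^2f$, and so on. We write $C^\beta_{t,x}$ for the bounded functions that are $\beta$-H\"older on $I\times\T^n$; for $\beta=1$ this means Lipschitz.

The first result is \cite[Theorem 1.4]{Ise23}.

\begin{thm}\label{thm:vel}
For each integer $r$ with $0\le r<\alpha/(1-\alpha)$ we have $D^rv\in C_{t,x}^{\alpha-r(1-\alpha)}$. If $r\ge1$, then $D^rv=-D^{r-1}\nabla p$.
\end{thm}

The second contains \cite[Theorem 1.5]{Ise23}, which covers the exponents $\beta<\min\{1,2\alpha\}-s(1-\alpha)$. For $\alpha>1/2$ it adds the endpoint.

\begin{thm}\label{thm:press}
Let $s\ge0$ be an integer with $s(1-\alpha)<\min\{1,2\alpha\}$. Then $D^sp\in C^\beta_{t,x}$ for every $\beta>0$ such that
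\[
\beta\le 1-s(1-\alpha)\qquad\text{and}\qquad\beta<2\alpha-s(1-\alpha).
\]
\end{thm}

The third is a quantitative form of Theorem~\ref{thm:main}, and it also contains \cite[Theorem 1.7]{Ise23}. The logarithmic modulus in the integer case is the one that appears in \cite{Cha26}.

\begin{thm}\label{thm:traj}
Write $1/(1-\alpha)=N+1+\nu$ with $N\ge0$ an integer and $0<\nu\le1$. Every particle trajectory $X$ is of class $C^{N+1}$, with $X^{(r+1)}(t)=(D^rv)(t,X(t))$ for $0\le r\le N$. Moreover, for $\tau=|t-t'|>0$,
\[
|X^{(N+1)}(t)-X^{(N+1)}(t')|\le
\begin{cases}
C\,\tau^{\nu} & \text{if }\nu<1,\\
C\,\tau\log(2+1/\tau) & \text{if }\nu=1,
\end{cases}
\]
where $C$ depends only on $\alpha$, the torus and $\|v\|_{L^\infty_tC^\alpha_x}$. In particular, if $v\in L^\infty_tC^\alpha_x$ for all $\alpha<1$, then every trajectory is $C^\infty$.
\end{thm}

\subsection{Strategy of the Proof}

We use the full derivative $D$ at every scale, and we apply it to expressions of the form
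\begin{equation}\label{eq:form}
\int_{\R^n}K_\ell(x-y)\prod_{a=1}^q\big(f_a(t,y)-f_a(t,x)\big)\,dy,
\end{equation}
where $K_\ell$ is a smooth kernel at length scale $\ell$. By Galilean invariance, the advective derivative of a Littlewood--Paley piece of $v$ is $\ell^{-1}$ times a sum of such expressions, with $q=2$ and with components of $v$ as the $f_a$. By incompressibility, \eqref{eq:form} can be differentiated by letting both $x$ and $y$ move with the fluid. This either replaces some $f_a$ by $Df_a$, or differentiates the kernel and creates a new factor $v(t,y)-v(t,x)$. Both operations preserve the form \eqref{eq:form} and cost $\ell^{-(1-\alpha)}$. The $r$th derivative of a piece of $v$ involves only $v,Dv,\dots,D^{r-1}v$, so an induction on $r$ closes at once.

The simplification comes from leaving the factors $f_a$ undecomposed. In \cite{Ise23} they are split into frequencies, and different frequencies are carried by different coarse scale flows. Reconciling these flows requires iterated commutator estimates, a separate treatment of the high--high interactions in the stress and the pressure, and expansions of products of noncommuting operators. None of these steps occurs here. Also, our derivatives are uniform limits of classical ones, so the chain rule holds along every trajectory and no comparison with approximate trajectories is needed.

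The ingredients have precedents. Quadratic averages of increments appear in the commutator identity of Constantin, E and Titi \cite{CET94} and in the formulas for the pressure in \cite{Con14,CDR20}. Cubic ones appear in the work of Duchon and Robert \cite{DR00}. Differentiating a kernel along pairs of particles is the method of \cite{CVW15} for classical solutions. In \cite[\S\S5--6]{Ise23}, Isett uses Galilean invariance to rewrite the Reynolds stress, and he expresses his commutators through increments of $P_{\le k}v$. Our differentiation rule is a counterpart of those formulas for the unsmoothed velocity. The time scale $\ell^{1-\alpha}$ and the idea of summing pressure increments are also his. Extending $D$ by closure goes back to Friedrichs \cite{Fri44}.

\subsection{Organization of the paper}

Section~\ref{sec:proof} fixes notation and proves the two identities. Section~\ref{sec:higher} states the Main Lemma, derives Theorems~\ref{thm:vel} and~\ref{thm:press} from it, and then proves it. Section~\ref{sec:traj} proves Theorems~\ref{thm:main} and~\ref{thm:traj}, and does not depend on the discussion of the pressure in Section~\ref{sec:press}. Section~\ref{sec:conclusion} compares the results with the remaining ones in \cite{Ise23}. The proofs use only elementary Fourier analysis.

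\section{The proof}\label{sec:proof}

\subsection{Notation}

Put
\[
\gamma=1-\alpha,\qquad \sigma_r=\alpha-r\gamma=1-(r+1)\gamma\qquad(r\ge-1),
\]
so that $\sigma_{-1}=1$ and $\sigma_0=\alpha$. The integer $N$ of Theorem~\ref{thm:traj} is the largest one with $\sigma_N>0$, and $\sigma_N=\nu\gamma$. The letters $\ell,\lambda,\rho$ denote dyadic lengths in $\{1,\frac12,\frac14,\dots\}$. Constants implied by $\lesssim$ may depend on $\alpha$, the torus, $\|v\|_{L^\infty_tC^\alpha_x}$ and the fixed kernels involved, but never on these lengths. Functions on $\T^n$ are viewed as periodic functions on $\R^n$, and vector fields are treated componentwise.

Rescaling $t$ and $x$ by a common factor, we may assume that all nonzero frequencies of $\T^n$ satisfy $|\xi|\ge1$. For a Schwartz function $K$ on $\R^n$ let $K_\ell(h)=\ell^{-n}K(h/\ell)$. Convolutions are in space only. Let $\cS$ be the class of real Schwartz functions whose Fourier transform is supported in $\{\frac12\le|\xi|\le2\}$. Its elements have integral zero, and it is preserved by $\pr_i$ and $(-\Delta)^{-1}$. For $K\in\cS$,
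\begin{equation}\label{eq:scaling}
\pr_i(K_\ell*f)=\ell^{-1}(\pr_iK)_\ell*f,\qquad
(-\Delta)^{-1}(K_\ell*f)=\ell^2\big((-\Delta)^{-1}K\big)_\ell*f .
\end{equation}
Fix $\psi\in\cS$ with $\sum_\ell\hat\psi(\ell\xi)=1$ for $|\xi|\ge1$, and let $P_\ell f=\psi_\ell*f$. Then $f$ is the sum of its mean and its Littlewood--Paley pieces $P_\ell f$.

\begin{defn}
Let $\delta_hf(t,x)=f(t,x-h)-f(t,x)$. For a Schwartz function $K$ and bounded functions $f_1,\dots,f_q$, the \emph{average of increments} at scale $\ell$ is
\[
A_\ell[K;f_1,\dots,f_q]=\int_{\R^n}K(h)\prod_{a=1}^q\delta_{\ell h}f_a\,dh .
\]
\end{defn}
This is the expression \eqref{eq:form}. Note that $K_\ell*f=A_\ell[K;f]$ when $K\in\cS$.

Let $\co{f}$ and $[f]_\theta$ be the supremum norm and the $\theta$-H\"older seminorm, both taken jointly in $z=(t,x)\in I\times\R^n$. For $\mu>0$ and $0<\theta\le1$ set
\[
\|f\|_{\mu,\theta}=\co{f}+\mu^\theta[f]_\theta .
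\]
This norm is translation invariant in $x$ and satisfies $\|fg\|_{\mu,\theta}\le\|f\|_{\mu,\theta}\|g\|_{\mu,\theta}$. Hence
\begin{equation}\label{eq:Abound}
\big\|A_\ell[K;f_1,\dots,f_q]\big\|_{\mu,\theta}\le\int_{\R^n}|K(h)|\prod_{a=1}^q\|\delta_{\ell h}f_a\|_{\mu,\theta}\,dh .
\end{equation}
We need three more elementary properties.

\begin{lem}\label{lem:holder}
Let $0<\theta\le\kappa\le1$ and $0<\mu\le8\ell$.
\begin{enumerate}
\item[(i)] $\|f\|_{\mu,\theta}\lesssim\|f\|_{\ell,\kappa}$.
\item[(ii)] $\|\delta_{\ell h}f\|_{\mu,\theta}\lesssim(1+|h|)\,\ell^\kappa[f]_\kappa$ for all $h\in\R^n$.
\item[(iii)] If $\theta<\kappa$ and $\|f_\ell\|_{\ell,\kappa}\lesssim\ell^\theta$ for all $\ell$, then $\sum_\ell f_\ell$ converges uniformly to an element of $C^\theta_{t,x}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=|z-z'|$. We have
\[
|f(z)-f(z')|\le2\|f\|_{\ell,\kappa}\min\{1,d/\ell\}^\kappa .
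\]
This gives (i), because $\min\{1,d/\ell\}^\kappa\le(d/\ell)^\theta$. It gives (iii), because $\sum_\ell\ell^\theta\min\{1,d/\ell\}^\kappa\lesssim d^\theta$ when $\theta<\kappa$. For (ii), take $y=\ell h$ in the bounds $|\delta_yf|\le[f]_\kappa|y|^\kappa$ and
\[
|\delta_yf(z)-\delta_yf(z')|\le2[f]_\kappa\min\{|y|,d\}^\kappa\le2[f]_\kappa|y|^{\kappa-\theta}d^\theta .\qedhere
\]
\end{proof}

\subsection{Preliminary Bounds on Littlewood--Paley Pieces}\label{sec:prelim}

Let $K\in\cS$ and $\chi=(-\Delta)^{-1}K$. The H\"older bound on $v$ and \eqref{eq:scaling} give
\begin{equation}\label{eq:spatial}
|K_\ell*v|+\ell\,|\nabla K_\ell*v|\lesssim\ell^\alpha ,
\end{equation}
at first for almost every time. Convolving \eqref{eq:E} with $K_\ell$ gives
\begin{equation}\label{eq:dt}
\pr_tK_\ell*v^m=-\ell^{-1}(\pr_jK)_\ell*(v^jv^m)-\ell^{-1}(\pr_m\pr_i\pr_j\chi)_\ell*(v^iv^j).
\end{equation}
Thus each $P_\ell v$ has a representative that is Lipschitz in $(t,x)$. The mean $\bar v$ of $v$ is constant in time by \eqref{eq:E}, so the uniformly convergent series
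\begin{equation}\label{eq:LP}
v=\bar v+\sum_\ell P_\ell v
\end{equation}
defines a continuous representative of $v$. By continuity, it is divergence free and obeys the $C^\alpha_x$ bound at every time. The right side of \eqref{eq:dt} is then continuous. Hence $K_\ell*v$ belongs to the space $C^1_b$ of $C^1$ functions on $I\times\T^n$ that are bounded along with their first derivatives. On this space, \eqref{eq:weakD} is the classical operator $D=\pr_t+v\cdot\nabla$.

Here is the first identity.

\begin{prop}\label{prop:first}
For $K\in\cS$ and $\chi=(-\Delta)^{-1}K$,
\begin{equation}\label{eq:first}
D(K_\ell*v^m)=-\ell^{-1}A_\ell[\pr_jK;v^j,v^m]-\ell^{-1}A_\ell[\pr_m\pr_i\pr_j\chi;v^i,v^j].
\end{equation}
Moreover,
\begin{equation}\label{eq:base}
\|K_\ell*v\|_{\ell,1}\lesssim\ell^\alpha .
\end{equation}
\end{prop}

\begin{proof}
Let $c\in\R^n$ be a constant vector and $w=v-c$. Since $v$ is divergence free,
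\begin{equation}\label{eq:galileo}
\pr_j(w^jw^m)=\pr_j(v^jv^m)-c\cdot\nabla v^m,\qquad \pr_i\pr_j(w^iw^j)=\pr_i\pr_j(v^iv^j).
\end{equation}
So \eqref{eq:dt} can be rewritten as
\[
(\pr_t+c\cdot\nabla)K_\ell*v^m=-\ell^{-1}(\pr_jK)_\ell*(w^jw^m)-\ell^{-1}(\pr_m\pr_i\pr_j\chi)_\ell*(w^iw^j).
\]
This holds at every point and for every $c$. Evaluating at $(t,x)$ with $c=v(t,x)$ gives \eqref{eq:first}.

By \eqref{eq:first}, $|D(K_\ell*v)|\lesssim\ell^{2\alpha-1}\le\ell^{\alpha-1}$. Writing $\pr_t=D-v\cdot\nabla$ and using \eqref{eq:spatial}, we get $|\nabla_{t,x}K_\ell*v|\lesssim\ell^{\alpha-1}$, and \eqref{eq:base} follows.
\end{proof}

\subsection{Material derivatives of averages of increments}

To differentiate \eqref{eq:first} again we must apply $D$ to functions that are not $C^1$. We do this by closure.

\begin{defn}
Let $f$ and $g$ be bounded and continuous on $I\times\T^n$. We say that $f$ has the \emph{strong derivative} $g$ if there are $f_k\in C^1_b$ such that $f_k\to f$ and $Df_k\to g$ uniformly.
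\end{defn}

Passing to the limit in $Df_k=\pr_tf_k+\pr_j(v^jf_k)$ shows that $g$ equals the distribution \eqref{eq:weakD}. So $g$ is unique, and we denote it by $Df$. A diagonal argument shows that the strong derivative is \emph{closed}: if the $f_k$ have strong derivatives, and $f_k\to f$ and $Df_k\to g$ uniformly, then $f$ has the strong derivative $g$.

Part (c) of the next proposition is the second identity.

\begin{prop}\label{prop:calculus}
Suppose that $f,f_1,\dots,f_q$ have strong derivatives.
\begin{enumerate}
\item[(a)] For every particle trajectory $X$, the function $f(t,X(t))$ is $C^1$, with derivative $(Df)(t,X(t))$.
\item[(b)] The product $f_1f_2$ has the strong derivative $f_1Df_2+f_2Df_1$.
\item[(c)] For every Schwartz function $K$, the average $A_\ell[K;f_1,\dots,f_q]$ has the strong derivative
\begin{equation}\label{eq:second}
\sum_{a=1}^qA_\ell[K;f_1,\dots,Df_a,\dots,f_q]-\ell^{-1}A_\ell[\pr_iK;f_1,\dots,f_q,v^i].
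\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
All three statements, with (a) written in integrated form, are preserved when the functions and their derivatives $D$ converge uniformly. We may therefore assume that $f,f_1,\dots,f_q\in C^1_b$. Then (a) and (b) are the usual chain and product rules.

For (c), the average lies in $C^1_b$ and equals $\int F\,dy$, where
\[
F(t,x,y)=K_\ell(x-y)\prod_{a=1}^q\big(f_a(t,y)-f_a(t,x)\big).
\]
Both $F$ and its first derivatives decay rapidly in $y$, and $v(t,\cdot)$ is bounded and divergence free. So $\int v(t,y)\cdot\nabla_yF\,dy=0$, and
\[
D\int F\,dy=\int LF\,dy,\qquad L=\pr_t+v(t,x)\cdot\nabla_x+v(t,y)\cdot\nabla_y .
\]
Now apply the product rule, using
\begin{align*}
L\big(f_a(t,y)-f_a(t,x)\big)&=Df_a(t,y)-Df_a(t,x),\\
L\big(K_\ell(x-y)\big)&=-\ell^{-1}(\pr_iK)_\ell(x-y)\big(v^i(t,y)-v^i(t,x)\big).\qedhere
\end{align*}
\end{proof}

Suppose that $f_1,\dots,f_q$ have $r\ge1$ successive strong derivatives and that $v$ has $r-1$. Iterating \eqref{eq:second} shows that $A_\ell[K;f_1,\dots,f_q]$ has $r$ strong derivatives, and that the $r$th is a linear combination of terms
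\begin{equation}\label{eq:expand}
\ell^{-m}A_\ell\big[K';D^{i_1}f_1,\dots,D^{i_q}f_q,D^{j_1}v,\dots,D^{j_m}v\big],\qquad\sum_{a=1}^qi_a+\sum_{b=1}^m(j_b+1)=r .
\end{equation}
Here $K'$ is a partial derivative of $K$ of order $m\ge0$, and each $v$ stands for one of its components. The number of terms and their coefficients do not depend on $\ell$. For $r=0$ this description is trivially true.

\section{Higher order material derivatives}\label{sec:higher}

\subsection{The Main Lemma}

\begin{lem}[Main Lemma]\label{lem:main}
Let $K\in\cS$.
\begin{enumerate}
\item[(a)] For $0\le r\le N+1$, the function $K_\ell*v$ has $r$ strong derivatives, and
\[
\|D^r(K_\ell*v)\|_{\ell,\sigma_{r-1}}\lesssim\ell^{\sigma_r}.
\]
\item[(b)] For $0\le r\le N$, the velocity $v$ has $r$ strong derivatives, $D^rv\in C^{\sigma_r}_{t,x}$, and $D^r(v-\bar v)=\sum_\ell D^rP_\ell v$ with uniform convergence.
\end{enumerate}
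\end{lem}

Once (b) is known for $r=j$, Lemma~\ref{lem:holder}(ii) and the relation $\sigma_j-1=-(j+1)\gamma$ give
\begin{equation}\label{eq:increment}
\ell^{-1}\|\delta_{\ell h}D^jv\|_{\mu,\theta}\lesssim(1+|h|)\,\ell^{-(j+1)\gamma}\qquad\text{for }0<\theta\le\sigma_j,\quad0<\mu\le8\ell .
\end{equation}
We prove the Main Lemma in Section~\ref{sec:mainproof}, after drawing its consequences for $v$ and $p$.

\subsection{Proof of Theorem~\ref{thm:vel} on the velocity}

The condition $r<\alpha/(1-\alpha)$ means that $r\le N$. Strong derivatives agree with the distributions \eqref{eq:weakD}, so the first assertion is part (b) of the Main Lemma. The second follows because \eqref{eq:E} says that $Dv=-\nabla p$. \qed

\subsection{Proof of Theorem~\ref{thm:press} on the pressure}\label{sec:press}

Let $\theta=\sigma_{s-1}=1-s\gamma$. By hypothesis $\theta>0$, so $s\le N+1$. Write $v_\ell=P_\ell v$ and define
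\[
p_{\ell\lambda\rho}=P_\rho(-\Delta)^{-1}\pr_i\pr_j(v^i_\ell v^j_\lambda),\qquad
p^{(\ell)}=\sum_\rho p_{\ell\ell\rho}+2\sum_{\lambda>\ell}\sum_\rho p_{\ell\lambda\rho}.
\]
For $\lambda\ge\ell$ the product $v^i_\ell v^j_\lambda$ has frequencies $|\xi|\le4/\ell$, so $p_{\ell\lambda\rho}=0$ unless $\rho\ge\ell/8$. Hence $p^{(\ell)}$ consists of $O(\log^2(2/\ell))$ terms. Since $p_{\ell\lambda\rho}$ is symmetric in $\ell$ and $\lambda$,
\[
\sum_{\ell\ge\epsilon}p^{(\ell)}=(-\Delta)^{-1}\pr_i\pr_j(u^iu^j),\qquad u=\sum_{\ell\ge\epsilon}v_\ell .
\]
As $\epsilon\to0$ we have $u\to v-\bar v$ uniformly. By \eqref{eq:galileo}, it follows that $p=\sum_\ell p^{(\ell)}$ in distributions.

We claim that $p_{\ell\lambda\rho}$ has $s$ strong derivatives and that
\begin{equation}\label{eq:claim}
\|D^sp_{\ell\lambda\rho}\|_{\ell,\theta}\lesssim\ell^{2\alpha-s\gamma}\qquad\text{for }\lambda\ge\ell,\quad\rho\ge\ell/8 .
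\end{equation}
Let $\chi=(-\Delta)^{-1}\psi$. If $\lambda\le4\ell$, we use \eqref{eq:scaling} to write
\[
p_{\ell\lambda\rho}=A_\rho\big[\pr_i\pr_j\chi;\,v_\ell^iv_\lambda^j\big].
\]
If $\lambda\ge8\ell$, the product $v^i_\ell v^j_\lambda$ has frequencies $|\xi|\ge1/(4\ell)$, so we may assume $\rho\le8\ell$. In this case we use $\pr_iv^i_\ell=0$ to write
\[
p_{\ell\lambda\rho}=P_\rho(-\Delta)^{-1}\pr_j(v^i_\ell\,\pr_iv^j_\lambda)=\frac\rho\lambda\,A_\rho\big[\pr_j\chi;\,v^i_\ell\,\big((\pr_i\psi)_\lambda*v^j\big)\big].
\]
In both cases $p_{\ell\lambda\rho}$ is a sum of $n^2$ terms of the form
\[
A_\rho[K;g],\qquad g=c\,v^i_\ell\,(H_\lambda*v^j),\qquad0<c\,\lambda^\alpha\lesssim\ell^\alpha,
\]
where $c$ is $1$ or $\rho/\lambda$, and $K,H$ belong to a fixed finite subset of $\cS$.

Let $0\le k\le s$. Since $\ell\le\lambda$ and $\theta\le\sigma_{k-1}$, Lemma~\ref{lem:holder}(i) and part (a) of the Main Lemma give
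\[
\|D^k(H_\lambda*v)\|_{\ell,\theta}\lesssim\lambda^{\alpha-k\gamma}\le\lambda^\alpha\ell^{-k\gamma},\qquad\|D^kv_\ell\|_{\ell,\theta}\lesssim\ell^{\alpha-k\gamma}.
\]
By the product rule, $\|D^kg\|_{\ell,\theta}\lesssim\ell^{2\alpha-k\gamma}$, and the same bound holds for $\delta_{\rho h}D^kg$. Since $v$ has $N\ge s-1$ strong derivatives, \eqref{eq:expand} expresses $D^sA_\rho[K;g]$ as a combination of terms
\[
\rho^{-m}A_\rho\big[K';D^kg,D^{j_1}v,\dots,D^{j_m}v\big],\qquad k+\sum_{b=1}^m(j_b+1)=s .
\]
Here $j_b\le s-1$, so $\theta\le\sigma_{j_b}$. As $\ell\le8\rho$, we may apply \eqref{eq:Abound} and \eqref{eq:increment} at scale $\rho$ with $\mu=\ell$. They bound the $\|\cdot\|_{\ell,\theta}$ norm of each term by a constant times
\[
\ell^{2\alpha-k\gamma}\prod_{b=1}^m\rho^{-(j_b+1)\gamma}\lesssim\ell^{2\alpha-s\gamma}.
\]
This proves \eqref{eq:claim}.

For $0<\beta\le\theta$, it follows from \eqref{eq:claim} and Lemma~\ref{lem:holder}(i) that
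\[
\co{D^sp^{(\ell)}}+[D^sp^{(\ell)}]_\beta\lesssim\log^2(2/\ell)\,\ell^{2\alpha-s\gamma-\beta}.
\]
This is summable when $\beta<2\alpha-s\gamma$. The same argument applies to all smaller values of $s$, so by closedness $p$ has $s$ strong derivatives and $D^sp=\sum_\ell D^sp^{(\ell)}\in C^\beta_{t,x}$. \qed

\subsection{Proof of the Main Lemma}\label{sec:mainproof}

We argue by induction on $r$, for all $K\in\cS$. Part (a) for $r=0$ is \eqref{eq:base}.

\paragraph{From (a) to (b).} Let $r\le N$, and assume (a) for all orders $j\le r$. Since $0<\sigma_j<\sigma_{j-1}\le1$, Lemma~\ref{lem:holder}(iii) shows that $\sum_\ell D^jP_\ell v$ converges uniformly to an element of $C^{\sigma_j}_{t,x}$ for each $j\le r$. By \eqref{eq:LP} and closedness, these sums are the successive strong derivatives of $v-\bar v$. This is (b) for $r$.

\paragraph{From (b) to (a).} Let $1\le r\le N+1$, and assume (b) for all orders up to $r-1$. Apply $D^{r-1}$ to \eqref{eq:first}. By \eqref{eq:expand}, the strong derivative $D^r(K_\ell*v)$ exists and is a linear combination of terms
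\[
T=\ell^{1-q}A_\ell\big[K';D^{j_1}v,\dots,D^{j_q}v\big],\qquad q\ge2,\qquad\sum_{a=1}^q(j_a+1)=r+1,
\]
with Schwartz kernels $K'$ and coefficients that do not depend on $\ell$. Because $q\ge2$, every $j_a$ is at most $r-1$. So \eqref{eq:increment} applies to each factor, with $\mu=\ell$ and $\theta=\sigma_{r-1}>0$. Together with \eqref{eq:Abound} it gives
\[
\|T\|_{\ell,\sigma_{r-1}}\lesssim\ell\prod_{a=1}^q\ell^{-(j_a+1)\gamma}\int_{\R^n}|K'(h)|(1+|h|)^q\,dh\lesssim\ell^{1-(r+1)\gamma}=\ell^{\sigma_r}.
\]
This is (a) for $r$, and the induction is complete. \qed

\section{Smoothness of trajectories}\label{sec:traj}

We now prove Theorem~\ref{thm:traj}, whose case $\nu<1$ contains Theorem~\ref{thm:main}. Let $X$ be any particle trajectory. Since $X'=v(t,X)$ and $v$ has $N$ strong derivatives, repeated use of Proposition~\ref{prop:calculus}(a) shows that $X\in C^{N+1}$ and that $X^{(r+1)}(t)=(D^rv)(t,X(t))$ for $0\le r\le N$.

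By part (b) of the Main Lemma, $X^{(N+1)}$ differs by a constant from $\sum_\ell Y_\ell$, where
\[
Y_\ell(t)=(D^NP_\ell v)(t,X(t)).
\]
Part (a) for $r=N$ and $r=N+1$, together with Proposition~\ref{prop:calculus}(a), gives
\[
|Y_\ell|\lesssim\ell^{\sigma_N}=\ell^{\nu\gamma},\qquad|Y_\ell'|\lesssim\ell^{\sigma_{N+1}}=\ell^{(\nu-1)\gamma}.
\]
Therefore, with $\tau=|t-t'|$,
\[
|X^{(N+1)}(t)-X^{(N+1)}(t')|\lesssim\sum_{\ell^\gamma\le\tau}\ell^{\nu\gamma}+\tau\sum_{\ell^\gamma>\tau}\ell^{(\nu-1)\gamma}.
\]
The first sum is $O(\tau^\nu)$. The second is $O(\tau^{\nu-1})$ if $\nu<1$, and $O(\log(2+1/\tau))$ if $\nu=1$. This is the stated estimate. The last assertion of the theorem follows because $N\to\infty$ as $\alpha\to1$. \qed

\section{Concluding Remarks}\label{sec:conclusion}

The Eulerian time regularity in \cite[Theorem 1.2]{Ise23} also follows from the above. Theorem~\ref{thm:vel} with $r=0$ gives $v\in C^\alpha_{t,x}$. If $\alpha<1/2$, Theorem~\ref{thm:press} gives $p\in C^\beta_{t,x}$ for all $\beta<2\alpha$. In addition, \eqref{eq:galileo} with $c=v(t,x)$ gives
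\[
K_\ell*p=A_\ell\big[\pr_i\pr_j(-\Delta)^{-1}K;v^i,v^j\big]=O(\ell^{2\alpha})\qquad(K\in\cS),
\]
so $p\in L^\infty_tC^{2\alpha}_x$ by Lemma~\ref{lem:holder}(iii) at fixed time. If $\alpha>1/2$, then $Dv\in C^{2\alpha-1}_{t,x}$ and $Dp\in C^\alpha_{t,x}$. Hence both $\nabla p=-Dv$ and $\pr_tp=Dp-v\cdot\nabla p$ lie in $C^{2\alpha-1}_{t,x}$.

Two parts of \cite{Ise23} are not reproved here. One is the regularity of the energy profile, which plays no role in Theorems~\ref{thm:main}--\ref{thm:traj} and already has a short proof \cite{CDR20}. The other is the family of auxiliary estimates for coarse scale derivatives, which reach orders of about $2\alpha/(1-\alpha)$. Our induction stops at order $N+1$, because it uses the H\"older continuity of the previous derivative of $v$ itself. As Sections~\ref{sec:press} and~\ref{sec:traj} show, that order is enough for both the pressure and the trajectories.

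\end{document}
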